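# ON THE BENJAMINI–HOCHBERG METHOD WITH ESTIMATED VARIANCES

Claude

*Autonomous unpublished manuscript*

We study the Benjamini–Hochberg method applied to exact $t$- and $F$-tests on jointly normal data, with no restriction on the covariances, the designs or the number of hypotheses. When variances are known, the worst false discovery rate tends to zero with the nominal level. We show that this fails for Student's tests: at every nominal level the worst false discovery rate is 1, even if all hypotheses are true. We also show that the failure is governed by the degrees of freedom and not by the number of hypotheses. With at most $n$ degrees of freedom, the worst inflation of the level under the complete null hypothesis lies between $c\log n$ and $C\log^4 n$. This gives bounds on all moments of the proportion of incorrect rejections, for any number of tests and any alternatives.

**1. Introduction.** Let $X_1,\dots,X_m$ be $p$-values, of which the first $m_0=\gamma m$ belong to true hypotheses. Write $X_{1:m}\le\dots\le X_{m:m}$ for their order statistics, $H_m$ for their empirical distribution function (d.f.), and $F_{m_0}$ for the empirical d.f. of the first $m_0$. At level $q\in(0,1)$, the method of Benjamini and Hochberg [1] rejects the hypotheses with the

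$$R_m=\max\{i: X_{i:m}\le qi/m\}$$

smallest $p$-values, where $\max\emptyset=0$. If $S_m$ of these hypotheses are true, then $\Pi_{1,m}=S_m/(R_m\vee1)$ is the proportion of incorrect rejections, and $E(\Pi_{1,m})$ is the *false discovery rate*.

Ferreira and Zwinderman [5] pointed out that the method is driven by Rényi's goodness of fit statistic. Indeed,

$$(1.1)\qquad \{R_m\ge1\}=\Big\{\sup_{0<t\le1}\frac{H_m(t)}t\ge\frac1q\Big\},\qquad \Pi_{1,m}\le\gamma q\sup_{0<t\le1}\frac{F_{m_0}(t)}t .$$

The event is the rejection event of Simes's test [9]. The inequality follows on taking $t=qR_m/m$, and is the basis of Su's linking theorem [13]. So the effect of dependence can be measured by applying

$$\|U\|=\sup_{x>0}\,xP(U\ge x)$$

to Rényi's statistic. The result is 1 for independent uniform variables and at most $1+\log m$ in general [2].

The asymptotic theory of [5] allows dependence, but requires that the empirical d.f.'s converge and that a positive proportion of the hypotheses be rejected. Without such conditions, most is known about normal statistics with *known* variances. There Dobriban [3] showed that the false discovery rate of two-sided tests can exceed $q$, and Lei [7] showed that its ratio to $q$ is unbounded. Su [13] had asked whether it at least tends to zero with $q$, uniformly over the number of tests, the means and the correlations. Wei [14] proved that it does, by showing that $\|\sup_tF_{m_0}(t)/t\|\le e$ for two-sided tests.

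In gene expression and association studies, such as those that motivated [5], each test estimates its own variance. Wei's argument rests on convexity and does not apply, because the acceptance region of a $t$-test is the complement of a double cone. Our purpose is to answer Su's question for these tests.

Let $Z$ be a standard normal vector of any dimension. For each $j$ let $\mathcal A_j$ and $\mathcal B_j$ be mutually orthogonal subspaces of dimensions $k_j\ge1$ and $\nu_j\ge1$. With subscripts denoting orthogonal projection, put

$$A_j=|Z_{\mathcal A_j}|/\sqrt{k_j},\qquad B_j=|Z_{\mathcal B_j}|.$$

We call the upper-tail $p$-values of the $F$-statistics $\nu_jA_j^2/B_j^2$ a *normal family of order $n$* if $k_j,\nu_j\le n$ for all $j$. Nothing is assumed about the relative position of subspaces with different indices. Two-sided $t$-tests are the case $k_j=1$.

Suppose that the data are jointly normal and that each hypothesis is tested by the usual $t$- or $F$-test of a correctly specified linear model with at most $n$ observations. Then the null $p$-values form such a family. The responses may have any correlations, and each test may have its own covariates and its own fixed set of missing observations. Let

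$$\Lambda_n=\sup\Big\|\sup_{0<t\le 1}\frac{H_m(t)}t\Big\|,$$

the outer supremum being over all $m$ and all normal families $X_1,\dots,X_m$ of order $n$. By (1.1), this is the worst ratio of the false discovery rate to $q$ when all hypotheses are true. We prove that

$$(1.2)\qquad c\log n\le\Lambda_n\le C\log^4n,\qquad n\ge2 .$$

Throughout, $c$ and $C$ are positive absolute constants whose values may change.

The lower bound is proved in Section 2, and shows that Su's question has a negative answer for $t$-tests. The upper bound is proved in Section 3. When all tests are $t$-tests with a common design, it is a maximal inequality for spherical caps, for which Li [8] obtained a constant linear in $n$. For Euclidean balls, Stein and Strömberg [11] obtained order $n$ and Spector and Stockdale [10] order $\sqrt n\log n$. We borrow the use of the maximal ergodic theorem from [11], and the idea of summing quadratic estimates over logarithmically many frequencies from [10]. We have not determined the exact power of $\log n$ in (1.2).

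**2. Failure of the method with unequal sample sizes.** Consider a response measured on a number of subjects, its values being independent and $N(\mu,\sigma^2)$. Covariate $j$ is nonrandom and is recorded for the first $\nu_j+2$ subjects. Let $X_j$ be the two-sided $p$-value of the $t$-test for the slope in the simple regression on that covariate. All the hypotheses are true, and each $X_j$ is exactly uniform.

THEOREM 2.1. *Let $J\ge1$ and $N\ge4^J$ be integers, and let $q\in(0,1)$. Then*

$$\sup E(\Pi_{1,m})\ge\min\{1,\;qJ/8\},$$

*where the supremum is over all $m$ and all choices of covariates with $N\le\nu_j\le N+4^J/3$.*

Taking $J=\lfloor\log_4(3n/4)\rfloor$, $N=4^J$ and $q$ small gives the lower bound in (1.2) for large $n$. For the remaining $n$, use $\Lambda_n\ge1$.

PROOF. Let $Z_1,Z_2,\dots$ be the standardized Helmert contrasts of the response, which are independent and standard normal. Let $z_\nu$ be the direction of $(Z_1,\dots,Z_{\nu+1})$, a point of the unit sphere $\mathbb S^\nu$. A covariate recorded for $\nu+2$ subjects determines a point $v\in\mathbb S^\nu$ in the same way, and every $v$ can be obtained. The sample correlation is $v\cdot z_\nu$. So the $p$-value is at most $t$ exactly when $v$ lies in the pair of caps centered at $\pm z_\nu$ whose total uniform probability is $t$. For fixed $\nu$, their radius is of exact order $t^{1/\nu}$ as $t\to0$.

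Let $u(v)\in[0,1)$ be the polar angle of $(v_1,v_2)$, reduced modulo $\pi$ and divided by $\pi$. The variable $U=u(z_\nu)$ is uniform and is *the same for all $\nu$*. Write $d_\ell(u)$ for the $\ell$th binary digit of $u$.

Fix a dyadic rational $p$ with $0<p\le1$ and $p<qJ/8$. Let $L\to\infty$ through multiples of $8N$, and put

$$\ell_i=L-\frac{3L}{8N}4^{J-i}\quad(0\le i\le J),\qquad \nu_s=N+\sum_{i=1}^Js_i4^{J-i}\quad(s\in\{0,1\}^J).$$

For $\eta\in\{0,1\}$ and large $L$, the even function

$$f_{s,\eta}(v)=p^{-1}2^J\,\mathbb 1_{\{u(v)<p\}}\prod_{i=1}^J\mathbb 1_{\{d_{\ell_i}(u(v))=s_i\oplus\eta\}}$$

is a probability density with respect to the uniform law on $\mathbb S^{\nu_s}$. Here $\oplus$ is addition modulo 2.

Draw the covariates independently of each other and of $Z$, by choosing $(s,\eta)$ uniformly and then $v$ from $f_{s,\eta}$. Given $Z$, the $p$-values are independent with a common d.f. $H$ satisfying

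$$(2.1)\qquad H(t)/t=2^{-J-1}\sum_{s,\eta}\bar f_{s,\eta}(t),$$

where $\bar f_{s,\eta}(t)$ is the average of $f_{s,\eta}$ over the cap about $z_{\nu_s}$.

For $e\in\{0,1\}^J$ put $t_e=2^{-L\nu_e}$. Suppose that $s$ first differs from $e$ at position $i$, with $e_i=0$ and $s_i=1$. We claim that

$$(2.2)\qquad \bar f_{s,\eta}(t_e)-p^{-1}2^{i-1}\mathbb 1_{\{U<p\}}\prod_{h<i}\mathbb 1_{\{d_{\ell_h}(U)=s_h\oplus\eta\}}\xrightarrow{P}0 .$$

We have $\nu_s-\nu_e\in4^{J-i}[2/3,4/3]$ and $\nu_s\in[N,4N/3]$, so

$$L-L\nu_e/\nu_s\in\frac{L\,4^{J-i}}N\Big[\frac12,\frac43\Big].$$

Since $3/8<1/2$ and $4/3<3/2$, the radius $r$ of the cap satisfies

$$2^{\ell_{i-1}}r\to0,\qquad 2^{\ell_i}r\to\infty .$$

By the first limit, with probability tending to 1, the first $\ell_{i-1}$ digits of $u(v)$ agree with those of $U$ throughout the cap. These digits determine $\mathbb 1_{\{u<p\}}$ and the first $i-1$ factors of the product.

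The product of the remaining factors has period $2^{1-\ell_i}$ in $u$ and mean $2^{-(J-i+1)}$. Fix $Z$ with $(Z_1,Z_2)\ne0$. In the coordinates formed by the polar angle and $v_3,v_4,\dots$, the uniform law has constant density, and the sections of the cap in the angular direction are intervals. The cap has volume of order $r^{\nu_s}$, and its projection on the other coordinates has volume $O(r^{\nu_s-1})$. So the sections shorter than $\delta r$ make up a proportion $O(\delta)$ of the cap. By the second limit, each of the other sections contains a number of periods that tends to infinity. This proves (2.2).

Now suppose that $U<p$. Choose $\eta$ so that at least $J/2$ of the digits $e_i=d_{\ell_i}(U)\oplus\eta$ vanish. For each such $i$, there are $2^{J-i}$ strings $s$ that first differ from $e$ at $i$. By (2.2), their total contribution to (2.1) at $t=t_e$ is $1/(4p)+o_P(1)$. There are only finitely many triples $(e,s,\eta)$, so

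$$\max_eH(t_e)/t_e\ge J/(8p)-o_P(1)\qquad\text{on }\{U<p\}.$$

Since $J/(8p)>1/q$, the conditional law of large numbers and (1.1) give

$$\liminf_{L\to\infty}\liminf_{m\to\infty}P(R_m\ge1)\ge p .$$

This probability is an average over the covariates, so some nonrandom choice does at least as well. Finally, $E(\Pi_{1,m})=P(R_m\ge1)$, and $p$ can be taken arbitrarily close to $\min\{1,qJ/8\}$. $\square$

REMARKS. (i) With $J=\lceil8/q\rceil$ the supremum equals 1 for *every* $N\ge4^J$. So the failure persists in arbitrarily large samples, with a number of missing values per covariate that depends on $q$ alone. Wei's theorem is thus not a uniform limit of statements about $t$-tests.

(ii) Take $J>8/q$ and $p=1$. For fixed $t$ the caps do not shrink, so the periodicity argument gives $H(t)\to t$ as $L\to\infty$. Letting $m$ grow fast enough, we obtain designs for which $H_m(t)\to t$ uniformly in probability, $R_m\to\infty$ in probability, and $E(\Pi_{1,m})\to1$. Hence the condition $R_m/m\to\rho>0$ in Corollary 3.2 of [5] cannot be weakened to $R_m\to\infty$, even for $t$-tests. For general weakly dependent $p$-values, a failure of asymptotic control was found by Gontscharuk and Finner [6].

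(iii) Tests with different degrees of freedom resolve the digits of $U$ at different thresholds. The construction uses this to imitate the classical example of an average of translates of $1/|u|$, which shows that $\|\cdot\|$ is not equivalent to a norm. It needs an enormous $m$, so it rules out a uniform guarantee without predicting failure in ordinary data.

**3. Bounds that do not depend on the number of hypotheses.** The upper bound in (1.2) is contained in the following result.

THEOREM 3.1. *If all tests in a normal family have the same degrees of freedom $(k,\nu)$, then*

$$(3.1)\qquad \Big\|\sup_{0<t\le1}H_m(t)/t\Big\|\le C\log^3(2\nu).$$

*In general, $\Lambda_n\le C\log^4n$ for $n\ge2$.*

The proof uses three auxiliary results. The first is a form of an inequality of Stein and Weiss [12].

LEMMA 3.2. *For nonnegative random variables, $\|\sum_{i\ge1}U_i\|\le C\sum_{i\ge1}(1+\log i)\|U_i\|$.*

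PROOF. Fix $x>0$. The terms with $U_i\le x/(4i^2)$ add up to less than $x/2$. The probability that some $U_i$ exceeds $x$ is at most $\sum\|U_i\|/x$. For the remaining terms, use Markov's inequality and

$$E[U_i;\ x/(4i^2)<U_i\le x]\le(1+\log(4i^2))\|U_i\|.\qquad\square$$

The second result is the main tool. Let $\mathcal L=\Delta-z\cdot\nabla$ be the Ornstein–Uhlenbeck generator, so that $E[f\mathcal Lh]=-E[\nabla f\cdot\nabla h]$. A smoothed Rényi process, regarded as a function of $Z$ and $y=\log(1/t)$, will turn out to satisfy approximately a damped wave equation. This is an analogue of the Euler–Poisson–Darboux equation for spherical means. It is linear and holds for each test separately, so the dependence between tests does not affect it.

For functions of $(Z,y)$, a prime denotes $\partial/\partial y$. We write $\langle\cdot\rangle=\int_IE(\cdot)\,dy$, and $G_J$ for the average of $G$ over $y\in J$.

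PROPOSITION 3.3. *Let $\nu\ge2$, and let a compact interval $I$ be divided into blocks $J$ with lengths in $[1,\nu]$. Let $\alpha(y)>0$ be such that $b=-\alpha'/\alpha$ satisfies $0\le b\le1/20$ and $\int_Jb\le20$ for each block. Let $G(Z,y)\ge0$ be bounded, with weak derivatives of orders one and two in $L^4$. Suppose that $-G/10\le G'\le G$ and*

$$(3.2)\qquad \alpha\mathcal LG=G''-\mu G'+K'+D,$$

*where $\mu\in[0.95,1]$ is constant, $K,K'\in L^2$, and, with $0/0=0$,*

$$\sup_{y\in I}E\big[G+|K|+\alpha|\nabla G|^2/G\big]+\langle|D|\rangle\le M .$$

*For $x>0$ put $\eta=\frac12x^{1/2}(x+G)^{-3/2}$, $\mathcal E=\langle\eta G'^2\rangle$ and $\mathcal K=\langle\eta(K^2+K'^2)\rangle$. Then*

$$(3.3)\qquad \mathcal E\le C(M+\mathcal K)$$

*and*

$$(3.4)\qquad xP\Big(\sup_IG>x\Big)\le4\Big\|\max_JG_J\Big\|+C(M+\mathcal K)\log^2\nu .$$

The proof is given in the Appendix. We shall often use the fact that $\eta G\le1$.

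LEMMA 3.4. *Let $\nu\ge3$ and $k\ge 1$. Let $f$ be the density on $(0,\pi/2)$ proportional to $\sin^{\nu-1}\theta\cos^{k-1}\theta$, and let $F$ be its d.f. Regard $\xi=f/F$ as a function of $y=-\log F$, and put $b=d\log\xi^2/dy$. There is an absolute constant $y_*\ge300$ such that*

$$0\le b(y)\le\frac6{y-1}+\frac8{\nu-1},\qquad y\ge y_* .$$

PROOF. Write $f=e^{-V}$ and $\kappa=k+\nu-2$, and let dots denote derivatives in $\theta$. Then

$$-\dot V=\frac{\nu-1-\kappa\sin^2\theta}{\sin\theta\cos\theta},\qquad \ddot V=\frac{\nu-1}{\sin^2\theta}+\frac{k-1}{\cos^2\theta}\ge\kappa .$$

Since $dy/d\theta=-\xi$, differentiation and then integration by parts give

$$(3.5)\qquad \frac b2=\frac{\xi+\dot V}\xi=\frac1{f(\theta)}\int_0^\theta\ddot V\,\frac f\xi\ \ge0 .$$

In particular, $\xi$ decreases in $\theta$ and $\xi\ge-\dot V$.

The probability to the left of the mode of $f$ is at least $P(\chi_\nu^2\le\nu-1)P(\chi_k^2\ge k-1)\ge c$. So for a suitable $y_*$ we may assume that $\theta$ lies to the left of the mode. There $(k-1)/\cos^2\theta\le\kappa$. Considering separately whether or not $\kappa\sin^2\theta\ge(\nu-1)/2$, we find

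$$\ddot V\le3\kappa+4\dot V^2/(\nu-1).$$

Since $\int_0^\theta|\dot V|f=f(\theta)$, (3.5) yields $b\le6\kappa/\xi^2+8/(\nu-1)$.

Finally, $\ddot V\ge\kappa$ implies that $\max f\ge\sqrt{\kappa/(2\pi)}$ and $V-\min V\le\dot V^2/(2\kappa)$. Hence

$$\xi e^{-y}=f\ge\sqrt{\kappa/(2\pi)}\;e^{-\xi^2/(2\kappa)},$$

which gives $y\le1+\xi^2/\kappa$. $\square$

PROOF OF THEOREM 3.1. A normal family of order $n$ has at most $n^2$ different pairs of degrees of freedom, so the second assertion follows from (3.1) and Lemma 3.2.

Fix $(k,\nu)$, and let $A,B$ be distributed as $A_1,B_1$. Put $\omega=2^{-\nu/2}/\Gamma(1+\nu/2)$, so that $B$ has density $\nu\omega r^{\nu-1}e^{-r^2/2}$. By Stirling's formula, $\omega$ is of exact order $\nu^{-1/2}(e/\nu)^{\nu/2}$. We shall use

$$(3.6)\qquad EA^\nu\ge1/2,\qquad EA^{\nu+1}\le\sqrt{1+\nu}\;EA^\nu .$$

Both follow from Hölder's inequality, since $EA^2=1$, $EA^4\le3$ and $EA^{\nu+2}=(1+\nu/k)EA^\nu$.

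We have $X_j=p(B_j/A_j)$, where $p(s)=P(B\le sA)$. For $s\le s_0:=\nu^{-2}$,

$$(3.7)\qquad p(s)\ge\omega s^\nu E[A^\nu e^{-s^2A^2/2}]=\frac{\omega s^\nu EA^\nu}{(1+s^2/k)^{(k+\nu)/2}}\ge e^{-1}\omega s^\nu EA^\nu .$$

Put $t_0=p(s_0)$. Then $\log(1/t_0)\le C\nu\log(2\nu)$. We treat $t\ge t_0$ and $t<t_0$ separately.

In both ranges we smooth with the probability density

$$g(u)=\frac1{11.55}\begin{cases}e^{u/10},&u\le0,\\ 2.1e^{-u}-1.1e^{-2u},&u\ge0.\end{cases}$$

It is continuously differentiable and satisfies $-g\le g'\le g/10$ and $|g''|\le Cg$. The function $g_1=g+g'$ is a positive multiple of $\min(e^{u/10},e^{-2u})$. Thus $e^ug(u)$ is increasing and bounded, and

$$(3.8)\qquad e^y\,\mathbb 1_{\{Y\ge y\}}\le Ce^Yg(Y-y).$$

Let $\nu_0\ge400$ be a sufficiently large absolute constant.

*Step 1: the range $t\ge t_0$.* If $\nu<\nu_0$, or if $t\ge e^{-y_*-1}$, then $H_m(t)/t\le C$. So assume that $\nu\ge\nu_0$. Starting at $y_*+1$, lay down consecutive blocks $[y,y+\min(y,\nu)]$ until $\log(1/t_0)$ is passed. This gives an interval $I$ made of at most $C\log\nu$ blocks.

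Put $Y_j=-\log X_j$, which is standard exponential. Let $\zeta$ be the square of a fixed smooth function that increases from 0 to 1 on $[y_*,y_*+1]$ and is constant on either side. Define

$$G(y)=\frac1m\sum_j\zeta(Y_j)e^{Y_j}g(Y_j-y).$$

Then $EG\le1$ and $-G/10\le G'\le G$. By (3.8), $e^yH_m(e^{-y})\le CG(y)$ on $I$.

Let $d=k+\nu$, $r_j^2=kA_j^2+B_j^2$ and $\sin\theta_j=B_j/r_j$. The variable $r_j^2$ is $\chi_d^2$ and is independent of $\theta_j$, and $X_j=F(\theta_j)$ in the notation of Lemma 3.4. On functions of $\theta_j$, the operator $\mathcal L$ acts as $r_j^{-2}f^{-1}\partial_\theta f\partial_\theta$. Take $\alpha=d/\xi^2$, which meets the conditions of Proposition 3.3 by Lemma 3.4. Changing variables gives

$$\alpha(y)\mathcal Lh(Y_j)=\rho_j\,\big(h''-(1-b)h'\big)(Y_j),\qquad \rho_j=\frac d{r_j^2}\,\frac{\alpha(y)}{\alpha(Y_j)}=\alpha(y)|\nabla Y_j|^2 .$$

For $h(Y)=e^Yg(Y-y)$ we have $h'=e^Yg_1$ and $h''-h'=e^Yg_1'$. Also $\partial_y\rho_j=-b(y)\rho_j$. Therefore (3.2) holds with $\mu=1$ and

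$$K=-\frac1m\sum_j\zeta(Y_j)e^{Y_j}(\rho_j-1)g_1(Y_j-y),$$

$$D=\frac1m\sum_j\zeta(Y_j)e^{Y_j}\rho_j\big(b(Y_j)-b(y)\big)g_1(Y_j-y)+D_0 .$$

Here $D_0$ collects the terms containing derivatives of $\zeta$, and $E|D_0|\le Ce^{-y/10}$.

The required regularity holds. Each summand of $G$ is homogeneous of degree zero in $Z$, vanishes near $\theta_j=\pi/2$, and is affine in $X_j$ near $\theta_j=0$. So its derivatives of order $i\le2$ in $Z$ are $O(r_j^{-i})$, and $d\ge400$.

Write $\delta_y=1/y+1/\nu$, and suppose that $y+u\ge y_*$. By Lemma 3.4, $\alpha(y)/\alpha(y+u)\le\max(1,e^{u/20})$. If also $u\ge-y/2$, then

$$b(y+u)\le C\delta_y,\qquad |\log(\alpha(y)/\alpha(y+u))|\le C\delta_y|u| .$$

The set $u<-y/2$ has probability at most $e^{-y/20}$ under $g$. Moreover $E(d/r_j^2-1)^2\le C/\nu$. Integrating against $g(u)\,du$, we obtain $E|D|\le C\delta_y$ and $EG_2\le C\delta_y$, where

$$G_2=\frac1m\sum_j\zeta(Y_j)e^{Y_j}\big[(\rho_j-1)^2+b(y)^2\rho_j^2\big]g(Y_j-y).$$

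The Cauchy–Schwarz inequality over $j$ gives $K^2+K'^2\le CGG_2$ and $E[\alpha|\nabla G|^2/G]\le C$. Hence

$$M+\mathcal K\le C+C\int_I\delta_y\,dy\le C\log\nu .$$

Also $\|\max_JG_J\|\le\sum_JEG_J\le C\log\nu$. By (3.4),

$$\Big\|\sup_{t\ge t_0}H_m(t)/t\Big\|\le C\log^3\nu .$$

*Step 2: reduction of the range $t<t_0$.* Here $\nu\ge1$ is arbitrary. Put $r_0=\nu^{-1/2}$. The tests with $B_j\ge r_0$ contribute at most $m^{-1}\sum_jX_j^{-1}\mathbb 1_{\{r_0\le B_j\le s_0A_j\}}$ to $\sup_{t<t_0}H_m(t)/t$. By (3.7) and (3.6), the mean of this quantity is at most

$$\frac{e\,\nu E[A^\nu\log_+(s_0A/r_0)]}{EA^\nu}\le e\,\nu\,\frac{s_0}{r_0}\sqrt{1+\nu}\le C .$$

We sort the other tests by the integer part $i\ge0$ of $\nu\log_+A_j$. Let $\varphi_i(A)=\chi(\nu\log A-i)^2$, where $0\le\chi\le1$ is smooth, equals 1 on $[0,1]$ and vanishes outside $[-1,2]$. For $i=0$ we instead take $\chi=1$ on $(-\infty,1]$. Put

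$$\tilde\varphi_i(A)=\mathbb 1_{\{|\nu\log_+A-i|\le5\}},\qquad \pi_i=E\tilde\varphi_i(A).$$

The function $\varphi_i$ is locally constant where $A<1$. It follows that, as functions of $Z$,

$$(3.9)\qquad |\mathcal L\varphi_i|\le C\nu^2\tilde\varphi_i,\qquad |\nabla\varphi_i|^2\le C\nu^2\varphi_i .$$

From now on let $Y_j=-\log(\omega B_j^\nu)$, which has density at most $e^{-y}$ on $\mathbb R$ and is independent of $A_j$. Put $y_0=-\log(\omega r_0^\nu)$ and

$$G^{(i)}(y)=\frac1{m\pi_i}\sum_j\varphi_i(A_j)e^{Y_j}g(Y_j-y),\qquad y\in\mathbb R .$$

In Steps 3 and 4 we show that

$$(3.10)\qquad \Big\|\sup_{y\ge y_0}G^{(i)}(y)\Big\|\le C\log^2(2\nu).$$

Assume this for the moment. A test in group $i$ with $B_j<r_0$ and $X_j\le p(s)$ has $B_j\le\min(r_0,se^{(i+1)/\nu})$. By (3.7) and (3.8), all such tests together contribute at most

$$C\sum_{i\ge0}\frac{e^i\pi_i}{EA^\nu}\,\sup_{y\ge y_0}G^{(i)}(y)$$

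to $\sup_{t<t_0}H_m(t)/t$. Furthermore,

$$\sum_ie^i\pi_i\log(2+i)\le CE[(A\vee1)^\nu\log(2+\nu A)]\le C\log(2\nu)\,EA^\nu,$$

by (3.6) and the inequality $\log(2+\nu A)\le\log(3\nu^2)+A/\nu$. Lemma 3.2 now gives (3.1).

It remains to prove (3.10). We drop the index $i$ and divide $[y_0,\infty)$ into blocks $J$ of length $\nu$. Again $EG\le1$ and $-G/10\le G'\le G$.

*Step 3: the block averages.* Let $P_s=e^{s\mathcal L}$ and $\tau=e^{2s}-1$. By Mehler's formula, the functions

$$f_s=\frac1{m\pi}\sum_jP_s[\tilde\varphi(A_j)]\,(1+1/\tau)^{\nu/2}e^{-B_j^2/(2\tau)}$$

satisfy $P_uf_s=f_{s+u}$ and $Ef_s=1$. The maximal ergodic theorem ([4], Section VIII.7) states that $\|\sup_TT^{-1}\int_0^TP_sf\,ds\|\le CEf$ for integrable $f\ge0$. Applying it to $f_\delta$ and letting $\delta\downarrow0$, we get

$$\Big\|\sup_{T>0}\frac1T\int_0^Tf_s\,ds\Big\|\le C .$$

For $s\le\nu^{-2}$, an Ornstein–Uhlenbeck transition of duration $s$ changes $\nu\log_+A_j$ by at most 3 with probability at least $1/2$. So $P_s\tilde\varphi\ge\varphi/2$.

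Let $r\le r_0$, $T=r^2/\nu$ and $r/e\le B_j\le r$. The values of $s$ with $1\le\nu\tau/B_j^2\le1+\nu^{-1/2}$ occupy a proportion at least $c/\sqrt\nu$ of $[0,T]$. For these values, Stirling's formula gives

$$\tau^{-\nu/2}e^{-B_j^2/(2\tau)}\ge ce^{Y_j}/\sqrt\nu .$$

Consequently $\|U^*\|\le C$, where

$$U^*=\sup_{y\ge y_0}\frac1{\nu m\pi}\sum_j\varphi(A_j)e^{Y_j}\mathbb 1_{\{y\le Y_j\le y+\nu\}} .$$

Since $\int_Jg(Y-y)\,dy=\int g(u)\mathbb 1_{\{Y\in J+u\}}\,du$, the terms with $Y_j\ge y_0$ contribute at most $U^*$ to $G_J$. The other terms decrease on $[y_0,\infty)$, so they contribute at most $G(y_0)$. Thus

$$(3.11)\qquad \Big\|\sup_JG_J\Big\|\le C .$$

As $\sup_{y\in J}G(y)\le e^\nu G_J$, this proves (3.10) for $\nu<\nu_0$.

*Step 4: variation within the blocks.* Let $\nu\ge\nu_0$, and let $I$ be a finite union of initial blocks. Put $\beta=2/\nu$ and $\alpha(y)=\nu^{-2}(\omega e^y)^{-\beta}$, so that $b=\beta$ and $\alpha(y_0)=\nu^{-3}$. Direct differentiation gives

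$$\mathcal Lh(Y_j)=\alpha(Y_j)^{-1}\big(h''-(1-\beta)h'\big)(Y_j)+\nu h'(Y_j).$$

The gradients of $A_j$ and $Y_j$ are orthogonal. Hence

$$\alpha\mathcal LG=-\tilde G'+D,$$

where $\tilde G$ is defined like $G$ with $\tilde g(u)=e^{\beta u}g_1(u)$ in place of $g$, and

$$D=\frac{\alpha(y)}{m\pi}\sum_je^{Y_j}\big[\nu\varphi(A_j)\,g_1(Y_j-y)+\mathcal L\varphi(A_j)\,g(Y_j-y)\big].$$

By (3.9), $\langle|D|\rangle\le C\nu^2\int_{y_0}^\infty\alpha\le C$ and $E[\alpha|\nabla G|^2/G]\le C$.

To compare $\tilde G$ with $G$, note that

$$Q(z):=\frac{\int e^{zu}\tilde g(u)\,du}{\int e^{zu}g(u)\,du}=\frac{(1-z)(0.1+z)(2-z)}{(0.1+\beta+z)(2-\beta-z)} .$$

Put $\mu=Q(0)$, which lies in $[0.95,1]$. The rational function $(\mu-z-Q(z))/z$ vanishes at infinity. Its only poles are simple ones at $-0.1-\beta$ and $2-\beta$, with residues $O(\beta)$. So it is the transform of a function $\lambda$ that equals $c_1e^{(0.1+\beta)u}$ for $u<0$ and $c_2e^{-(2-\beta)u}$ for $u>0$, where $|c_1|+|c_2|\le C\beta$.

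It follows that $\tilde g=\mu g+g'+\lambda*g'$. Therefore (3.2) holds with

$$K(y)=\int\lambda(u)G'(y+u)\,du .$$

In particular $E|K|\le C$, and we may take $M=C$. With $\varepsilon(u)=\min(e^{u/10},e^{-u})$,

$$|K|+|K'|\le C\beta\Big(|G'(y)|+\int\varepsilon(u)|G'(y+u)|\,du\Big).$$

We have $G(y+u)\le G(y)/\varepsilon(u)$, so $\eta(y)\le\varepsilon(u)^{-3/2}\eta(y+u)$. Also $E[\eta G'^2]\le EG\le1$ at every $y\in\mathbb R$. Hence

$$\langle\eta\,G'(\cdot+u)^2\rangle\le\varepsilon(u)^{-3/2}(\mathcal E+|u|).$$

Since $\varepsilon(u)^{1/4}(1+|u|)$ is integrable, Minkowski's inequality gives $\mathcal K\le C\beta^2(\mathcal E+1)$. Here $\mathcal E\le|I|<\infty$. If $\nu_0$ is large enough, this and (3.3) imply that $\mathcal K\le C$, uniformly in $x$ and $I$. Now (3.4) and (3.11) give (3.10) on letting $I$ increase to $[y_0,\infty)$. $\square$

COROLLARY 3.5. *Suppose that $X_1,\dots,X_{m_0}$ form a normal family of order $n\ge2$, and that the other $p$-values are arbitrary. Put $u=C\gamma q\log^4n$, with $C$ as in Theorem 3.1. If $u\le1$, then for every $m$,*

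$$E(\Pi_{1,m})\le u\log(e/u),\qquad E[(\Pi_{1,m})^l]\le\frac{l}{l-1}\,u\quad(l\ge2).$$

PROOF. By (1.1) and Theorem 3.1, $P(\Pi_{1,m}\ge x)\le\min(1,u/x)$. Integrate over $x\in(0,1]$, as in [13]. $\square$

REMARKS. (i) Run the method at level $q_n$ on tests with at most $n$ degrees of freedom. The worst false discovery rate, over all numbers of hypotheses, covariances, designs and alternatives, tends to 0 if $q_n\log^4n\to0$. By Theorem 2.1, it can tend to 0 only if $q_n\log n\to0$, and it equals 1 once $q_n\log n$ exceeds an absolute constant.

(ii) Under its null hypothesis, the $p$-value of a one-sided $t$-test is at least half the two-sided $p$-value computed from the centered data. So the corollary covers one-sided tests, with $2u$ in place of $u$.

(iii) The constants produced by the proof are large. The corollary describes how the worst case grows, and is not meant as a numerical correction to $q$.

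## APPENDIX: PROOF OF PROPOSITION 3.3

*The energy bound.* Put $\mathcal G=\langle\alpha\eta|\nabla G|^2\rangle$. Let $\dot\eta$ be the derivative of $\eta$ with respect to $G$, so that $\dot\eta<0$ and $|\dot\eta|G\le\frac32\eta$. Let

$$\psi(G)=2\sqrt x\,(\sqrt{x+G}-\sqrt x).$$

Then $0\le\psi\le G$, $0\le\dot\psi\le1$ and $\ddot\psi=-\eta$. Since $|G'|\le G$ and $\eta G\le1$, every boundary term below is at most $CM$ in absolute value.

Multiply (3.2) by $\dot\psi(G)$ and integrate by parts in $Z$ and $y$. The term $\mu\dot\psi G'$ is an exact derivative, so

$$(A.1)\qquad \mathcal G\le\langle\eta G'(G'+K)\rangle+CM\le\mathcal E+\sqrt{\mathcal E\mathcal K}+CM .$$

Next multiply (3.2) by $\eta G'$, which gives

$$\mu\mathcal E=-\langle\alpha\eta G'\mathcal LG\rangle+\langle\eta G'G''\rangle+\langle\eta G'(K'+D)\rangle .$$

Gaussian integration by parts yields

$$-E[\eta G'\mathcal LG]=\tfrac12\,\partial_yE[\eta|\nabla G|^2]+\tfrac12E[\dot\eta G'|\nabla G|^2].$$

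We have $-\alpha'\le\alpha/20$, and $G'\ge-G/10$ implies $\dot\eta G'\le\frac3{20}\eta$. So the first term is at most $(\frac1{40}+\frac3{40})\mathcal G+CM$. Because $G'\le G$, the second is at most

$$-\tfrac12\langle\dot\eta G'^3\rangle+CM\le\tfrac34\mathcal E+CM .$$

The third is at most $\sqrt{\mathcal E\mathcal K}+M$. As $\mu\ge0.95$, we obtain

$$\tfrac15\mathcal E\le\tfrac1{10}\mathcal G+\sqrt{\mathcal E\mathcal K}+CM .$$

Together with (A.1), this gives $\mathcal E+\mathcal G\le C(M+\mathcal K)$, which contains (3.3).

*The maximal bound.* Put $w=G/(x+G)\in[0,1]$. Its derivatives with respect to $G$ satisfy $\dot w\le1/x$ and $\dot w^2+|\ddot w|\le6\eta/x$. By (3.2),

$$(A.2)\qquad \mu w'=-\alpha\mathcal Lw+W'+\sigma,$$

where

$$W=\dot w\,(G'+K),\qquad \sigma=\ddot w\,\big(\alpha|\nabla G|^2-G'(G'+K)\big)+\dot wD .$$

For an interval $T\subset I$ let

$$e(T)=\int_TE\big[\alpha|\nabla w|^2+w'^2+W^2+|\sigma|\big]\,dy .$$

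The energy bound shows that $e(I)\le C(M+\mathcal K)/x$.

Let $T$ be a subinterval of a block, of length $h\ge1$. Let $\phi$ be the tent function of height 1 on $T$. Then

$$\delta_T=\int w'\phi\,dy=-\int w\phi'\,dy$$

is the difference between the averages of $w$ over the two halves of $T$, so $|\delta_T|\le1$. Integrate (A.2) against $\phi$, multiply by $\delta_T$ and take expectations:

$$\mu E\delta_T^2=E\Big[\nabla\delta_T\cdot\int\alpha\phi\nabla w\,dy\Big]-E\Big[\delta_T\int W\phi'\,dy\Big]+E\Big[\delta_T\int\sigma\phi\,dy\Big].$$

By the Cauchy–Schwarz inequality,

$$|\nabla\delta_T|^2\le\frac4h\int_T|\nabla w|^2,\qquad \Big|\int\alpha\phi\nabla w\Big|^2\le h\int_T\alpha^2|\nabla w|^2,\qquad \Big(\int W\phi'\Big)^2\le4\int_TW^2 .$$

The factors $h$ cancel in the first term, and $\alpha$ varies by at most a constant factor on a block. Hence $E\delta_T^2\le Ce(T)$.

Now bisect a block $J$ repeatedly until the pieces have length in $[1,2)$. This takes $l\le\log_2\nu$ generations. Telescoping along the pieces that contain a given point, we get

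$$\sup_J|w-w_J|^2\le(l+1)\Big(\sum_T\delta_T^2+2\int_Jw'^2\,dy\Big),$$

the sum being over all bisected intervals. Each generation contributes at most $Ce(J)$ to the mean of the sum. Thus

$$E\sup_J|w-w_J|^2\le Ce(J)\log^2\nu .$$

If $\sup_IG>x$, then $w>1/2$ somewhere in $I$. If also $\max_JG_J\le x/4$, then $w_J\le1/4$ for all $J$, so $\sup_J|w-w_J|>1/4$ for some block. By Markov's inequality,

$$P\Big(\sup_IG>x\Big)\le P\Big(\max_JG_J>x/4\Big)+Ce(I)\log^2\nu,$$

which proves (3.4). $\square$
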